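\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand\R{\mathbb R}
\newcommand\cM{\mathcal M}
\newcommand\pscal[1]{\left\langle #1\right\rangle}
\newcommand{\sP}{{}^1\!P}
\newcommand{\tP}{{}^3\!P}
\newcommand{\tD}{{}^3\!D}

\begin{document}
\title{A Short Proof of Symmetry Breaking in the Nonrelativistic Limit of the $sp+pd$ Multiconfiguration Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Esteban, Lewin and Savin stated that, in the nonrelativistic limit of the $sp+pd$ multiconfiguration Dirac-Fock model of a Be-like atom, a $J=1$ ground state is an eigenvector of neither $L^2$ nor $S^2$, under two conditions which they tested numerically. We give a short proof which, for every sufficiently large nuclear charge, needs no assumption and no numerics. For the other charges, we need a third condition to reach the full conclusion. It replaces a form of Hund's rule which is used in the original argument and which we show to be false.
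\end{abstract}

\section*{Introduction}

A multiconfiguration Dirac-Fock calculation fixes the total angular momentum $J$, and gives separate radial functions to the subshells $j=\ell\pm1/2$. This freedom survives in the nonrelativistic limit. Kim \emph{et al.} \cite{Kim} observed that, for Be-like ions, the limiting state may then fail to have a definite spin; see also \cite{FF,ILD}.

Esteban, Lewin and Savin \cite{ELS} studied the limiting model with $sp$ and $pd$ configurations. Their main result is the corollary in their Section 2.5. Under one condition on the best $\tP_1$ state and one on the best $\tD_1$ state, it asserts that
\begin{equation}\label{strict}
E(J=1)<\min\big\{E(\tP_1),\,E(\sP_1),\,E(\tD_1)\big\}
\end{equation}
and that no ground state is an eigenfunction of $L^2$ or of $S^2$. Their argument classifies the symmetric states and then examines the three constrained minimizers in turn.

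Two points in that argument (we refer to the arXiv text) prevent us from merely shortening it. First, the singlet is eliminated by the theorem entitled ``Hund's rule for singlet/triplet states''. Its proof has a direct integral in place of an exchange integral, and the inequality is false for mixtures of $sp$ and $pd$ configurations. Appendix A gives a counterexample. Second, the discussion of $L^2$ omits a family of eigenfunctions in which the two $p$ orbitals differ (the case $c=0$ of Lemma \ref{lem:missing} below).

Here is what we prove. Conditions (C1) and (C2) follow from the assumptions of \cite{ELS}, and (C3) is a new condition on singlet states.
\begin{center}
\begin{tabular}{|l|l|}
\hline
Assumption & Conclusion\\
\hline
$Z\geq Z_0$, nothing else & \eqref{strict}; neither $S^2$ nor $L^2$ is definite\\
\hline
(C1), (C2), (C3) & \eqref{strict}; neither $S^2$ nor $L^2$ is definite\\
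\hline
(C1), (C2), $E(\tP_1)\leq E(\sP_1)$ & \eqref{strict}; $S^2$ is not definite\\
\hline
(C1), (C2) & $E(J=1)<E(\tP_1)<E(\tD_1)$;\\
 & no ground state has $S=1$ or $L=2$\\
\hline
\end{tabular}
\end{center}
For large $Z$ this is stronger than the statement of \cite{ELS}. \emph{For $Z<Z_0$ it falls short of that statement}: we have not obtained the whole conclusion from (C1) and (C2) alone. The constant $Z_0$ is not explicit, and we have not tested (C3) for neutral beryllium.

The proof is in Section \ref{sec:model}. It looks directly at a ground state with a vanishing symmetry component. It needs no classification of the symmetric states, no $\sP_1$ or $\tD_1$ minimizer, and no expansion in Slater determinants. Section \ref{sec:Z} proves the three conditions for large $Z$.

Some ingredients are not new. Lemma \ref{lem:triplet} is the occupation-number argument of \cite{Kim,FF,ELS}, and the splitting \eqref{convex} of the energy is used in \cite{ELS}. The large-$Z$ method goes back to Layzer \cite{Layzer}, and was used rigorously for atomic ground states by Friesecke and Goddard \cite{FG}. Exceptions to Hund's rule are discussed in \cite{KM}.

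\section*{Notation}

Radial functions are real and such that $R(|x|)\in H^1(\R^3)$. Their scalar product is $(f,g)=\int_0^\infty fg\,r^2dr$. The Hamiltonian, understood as a quadratic form, is
$$H=H_0+V,\qquad H_0=\sum_{i=1}^4\Big(-\frac{\Delta_i}2-\frac Z{|x_i|}\Big),\qquad V=\sum_{i<j}\frac1{|x_i-x_j|}.$$
We use Slater's radial integrals
$$Y_k[f](r)=\int_0^\infty\frac{\min(r,t)^k}{\max(r,t)^{k+1}}f(t)\,t^2dt,\qquad I_k(f,g)=(Y_k[f],g).$$
For $f\neq0$ one has $I_k(f,f)>0$. Indeed, up to a positive factor, this is the Coulomb energy of $f$ times a spherical harmonic of degree $k$.

\section{Model with $sp$ and $pd$ configurations}\label{sec:model}

All configurations have $J=J_z=1$ and contain a closed $s$ shell, whose normalized radial function $R_0$ is omitted from the notation. The five $LS$-coupled configurations are
$$\tP_{sp}(u,p),\quad \sP_{sp}(u,p),\quad \tP_{pd}(p,w),\quad \sP_{pd}(p,w),\quad \tD_{pd}(p,w),$$
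where $u\perp R_0$, $p$ and $w$ are the radial functions of the $s$, $p$ and $d$ valence orbitals. They are mutually orthogonal, and each depends linearly and isometrically on the tensor product of its two arguments. The matrix elements of $H$ between them are real, and vanish between different symmetries $\tP,\sP,\tD$. The following classical formulas \cite{CS} are derived in Appendix A:
\begin{align}
\pscal{\sP_{sp},H\,\sP_{sp}}-\pscal{\tP_{sp},H\,\tP_{sp}}&=\tfrac23I_1(up,up),\label{Ksp}\\
\pscal{\sP_{pd},H\,\sP_{pd}}-\pscal{\tP_{pd},H\,\tP_{pd}}&=\tfrac2{15}I_1(pw,pw)+\tfrac{18}{35}I_3(pw,pw),\label{Kpd}\\
\pscal{\tP_{sp}(u,p),V\,\tP_{pd}(\rho,w)}&=\pm\sqrt2\,\big(\tfrac13I_1(u\rho,pw)-\tfrac15I_2(p\rho,uw)\big).\label{coupling}
\end{align}
The sign in \eqref{coupling} is a phase convention.

A state of the model is a combination, with real coefficients $a,b,c,d,e$, of the $jj$-coupled configurations $s_{1/2}p_{1/2}$, $s_{1/2}p_{3/2}$, $p_{1/2}d_{3/2}$, $p_{3/2}d_{3/2}$ and $p_{3/2}d_{5/2}$. The subshells $s_{1/2},p_{1/2},p_{3/2},d_{3/2},d_{5/2}$ have radial functions $R_1\perp R_0,R_2,\dots,R_5$. Set
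$$F_1=c\,R_2\otimes R_4,\qquad F_2=d\,R_3\otimes R_4,\qquad F_3=e\,R_3\otimes R_5.$$
With the Condon-Shortley coefficients which define the model in \cite{ELS}, the state is $\Psi=\Psi_T+\Psi_S+\Psi_D$, where
\begin{equation}\label{form}
\begin{aligned}
\Psi_T&=\tfrac1{\sqrt3}\tP_{sp}(R_1,\sqrt2aR_2+bR_3)+\tfrac1{\sqrt{30}}\tP_{pd}\big({-\sqrt5}F_1+4F_2+3F_3\big),\\
\Psi_S&=\tfrac1{\sqrt3}\sP_{sp}(R_1,-aR_2+\sqrt2bR_3)+\tfrac1{\sqrt{30}}\sP_{pd}\big(\sqrt{10}F_1-\sqrt2F_2+3\sqrt2F_3\big),\\
\Psi_D&=\tfrac1{\sqrt{30}}\tD_{pd}\big(\sqrt{15}F_1+2\sqrt3F_2-\sqrt3F_3\big).
\end{aligned}
\end{equation}
Let $\cM$ be the cone of all these functions. The norms of $R_1,\dots,R_5$ can be absorbed in the coefficients, so we may normalize them or not, as convenient. The infimum of $\pscal{\Psi,H\Psi}$ over normalized $\Psi\in\cM$ is $E=E(J=1)$, and a minimizer is called a \emph{ground state}. The energies $E(\tP_1)$, $E(\sP_1)$ and $E(\tD_1)$ are the infima over normalized states of the respective forms
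$$\alpha\tP_{sp}(R_1,R)+\beta\tP_{pd}(R,R_4),\qquad \alpha\sP_{sp}(R_1,R)+\beta\sP_{pd}(R,R_4),\qquad\tD_{pd}(R,R_4).$$
We write
$$Q(\Phi,\Phi')=\pscal{\Phi,(H-E)\Phi'},\qquad q(\Phi,\Phi')=\pscal{\Phi,(H-E(\tP_1))\Phi'},$$
and $Q(\Phi)=Q(\Phi,\Phi)$, $q(\Phi)=q(\Phi,\Phi)$. Since $Q\geq0$ on $\cM$, a ground state $\Psi$ satisfies
\begin{equation}\label{Euler}
Q(\Psi,\Phi)=0\quad\text{whenever $\Psi+t\Phi\in\cM$ for all $t\in\R$.}
\end{equation}

The three conditions are the following.
\begin{itemize}
\item[(C1)] $E(\tP_1)$ has a minimizer $\Psi=\alpha\tP_{sp}(R_1,R)+\beta\tP_{pd}(R,R_4)$ such that, for some $\rho\perp R$,
$$\alpha\pscal{\Psi,H\,\tP_{sp}(R_1,\rho)}\neq0\quad\text{or}\quad\beta\pscal{\Psi,H\,\tP_{pd}(\rho,R_4)}\neq0.$$
\item[(C2)] $E(\tP_1)<E(\tD_1)$.
\item[(C3)] $q(F_{sp}+F_{pd})\geq\frac23\,q(F_{pd})$ for all $F_{sp}=\sP_{sp}(u,p)$ and $F_{pd}=\sP_{pd}(p',w)$ with a common $R_0$.
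\end{itemize}
Condition (C1) is the $\tP_1$ assumption of \cite{ELS}. Their $\tD_1$ assumption says that a particular $\tP_1$ trial state has energy below $E(\tD_1)$, so it implies (C2). Condition (C3) says that the two singlet configurations lie above $E(\tP_1)$ and are not too strongly coupled.

\subsection{States with a vanishing component}

Take $R_1,\dots,R_5$ normalized. We call $\Psi$ \emph{restricted} if $aR_2,cR_2\in\R R_3$ and $eR_5\in\R R_4$. In that case each line of \eqref{form} is a multiple of a trial state for its own symmetry. Hence
\begin{equation}\label{convex}
\pscal{\Psi,H\Psi}\geq\|\Psi_T\|^2E(\tP_1)+\|\Psi_S\|^2E(\sP_1)+\|\Psi_D\|^2E(\tD_1).
\end{equation}

\begin{lemma}\label{lem:missing}
If $\Psi_T=0$ or $\Psi_S=0$, then $\Psi$ is restricted. If $\Psi_D=0$, then $\Psi$ is restricted or $c=0$.
\end{lemma}

\begin{proof}
Each hypothesis gives a linear relation between $F_1,F_2,F_3$ with three nonzero coefficients. Projecting the first tensor factor on $R_3^\perp$ gives $cR_2\in\R R_3$. Projecting the second on $R_4^\perp$ gives $eR_5\in\R R_4$. Finally $aR_2\in\R R_3$ follows from the $sp$ term if $\Psi_T=0$ or $\Psi_S=0$, and from $cR_2\in\R R_3$ if $c\neq0$.
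\end{proof}

\subsection{Study of the $\tP_1$ state}

\begin{lemma}\label{lem:triplet}
If {\rm(C1)} holds, then $E<E(\tP_1)$.
\end{lemma}

\begin{proof}
The state $\Psi$ of (C1) is obtained in \eqref{form} from $R_2=R_3=R$, $R_5=R_4$ and
$$(a,b)=\tfrac\alpha{\sqrt3}(\sqrt2,1),\qquad(c,d,e)=\tfrac\beta{\sqrt{30}}(-\sqrt5,4,3).$$
Thus $E\leq E(\tP_1)$, and in case of equality $\Psi$ is a ground state. Let $x$ and $y$ be the two numbers in (C1). As $\rho\perp R$, they are unchanged when $H$ is replaced by $H-E$. Apply \eqref{Euler} to the variation $R_2\to R+t\rho$, and then to $R_3\to R+t\rho$. Only the triplet component of the variation contributes, and we find
$$\tfrac23x+\tfrac16y=0,\qquad\tfrac13x+\tfrac56y=0.$$
So $x=y=0$, contrary to (C1).
\end{proof}

\subsection{Study of the states with $c=0$}

\begin{lemma}\label{lem:exceptional}
Assume $E<E(\tP_1)$ and {\rm(C3)}. Then no ground state has $c=0$, $\Psi_D=0$ and $\Psi_S\neq0$.
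\end{lemma}

\begin{proof}
Suppose that $\Psi$ is such a state. Then $F_1=0$ and $F_3=2F_2$, so the $pd$ parts of $\Psi_T$ and $\Psi_S$ are
$$A=\tfrac{10}{\sqrt{30}}\tP_{pd}(F_2),\qquad B=\tfrac{5\sqrt2}{\sqrt{30}}\sP_{pd}(F_2).$$
As $F_2$ is a single product, \eqref{Kpd} gives $Q(A)\leq2Q(B)$.

Up to $\tD$ terms, which do not contribute to \eqref{Euler}, rescaling $d$ moves $\Psi$ in the direction $(2A-B)/5$, and rescaling $e$ moves it in the direction $(3A+6B)/5$. Therefore
$$Q(\Psi_T,A)=Q(\Psi_S,B)=0.$$
Since $\Psi_T-A$ is a multiple of a $\tP_1$ trial state,
$$0\leq Q(\Psi_T-A)=Q(\Psi_T)+Q(A).$$
Since $E<E(\tP_1)$, the inequality in (C3) holds for $Q$, and it is strict on nonzero functions. We apply it to $\Psi_S+2B\neq0$, whose $pd$ part is $3B$:
$$6Q(B)<Q(\Psi_S+2B)=Q(\Psi_S)+4Q(B).$$
Adding the last two inequalities gives $Q(\Psi)>2Q(B)-Q(A)\geq0$. But $Q(\Psi)=0$.
\end{proof}

\subsection{Conclusion}

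\begin{theorem}[Symmetry breaking]\label{thm:main}
Assume {\rm(C1)} and {\rm(C2)}.
\begin{enumerate}
\item We have $E<E(\tP_1)<E(\tD_1)$, and every ground state has $\Psi_S\neq0$. In particular no ground state has $S=1$ or $L=2$.
\item If also $E(\tP_1)\leq E(\sP_1)$, then \eqref{strict} holds and every ground state has $\Psi_T\neq0$. Hence no ground state is an eigenfunction of $S^2$.
\item If {\rm(C3)} holds, then $E(\tP_1)\leq E(\sP_1)$ and every ground state has $\Psi_D\neq0$. Hence no ground state is an eigenfunction of $L^2$ or of $S^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
1. The inequalities are Lemma \ref{lem:triplet} and (C2). A ground state with $\Psi_S=0$ would be restricted by Lemma \ref{lem:missing}, and \eqref{convex} would give $E\geq E(\tP_1)$.

2. Now \eqref{strict} is immediate, so by \eqref{convex} no ground state is restricted. Lemma \ref{lem:missing} gives $\Psi_T\neq0$.

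3. By \eqref{Kpd} and the definition of $E(\tP_1)$, we have $q(F_{pd})\geq0$. So (C3) gives $q(F_{sp}+F_{pd})\geq0$, whence $E(\sP_1)\geq E(\tP_1)$. A ground state is then not restricted. If it had $\Psi_D=0$, Lemma \ref{lem:missing} would give $c=0$, which Lemma \ref{lem:exceptional} excludes.
\end{proof}

\section{Verification of (C1), (C2) and (C3) for large $Z$}\label{sec:Z}

\begin{theorem}[Highly charged ions]\label{thm:Z}
There is $Z_0$ such that {\rm(C1)}, {\rm(C2)} and {\rm(C3)} hold for all $Z\geq Z_0$. For these charges \eqref{strict} holds, and no ground state is an eigenfunction of $L^2$ or of $S^2$.
\end{theorem}

\begin{proof}
After a dilation and a division by $Z^2$, we have $H=H_0+\lambda V$, where $\lambda=1/Z$ is small and $H_0$ has nuclear charge $1$. We denote the $H^1$ norm by $\|\cdot\|_1$, and use $C,\gamma,\gamma'$ for positive constants independent of $\lambda$. By Hardy's inequality, $|\pscal{\Phi,V\Phi'}|\leq C\|\Phi\|_1\|\Phi'\|_1$.

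We work in the space of four-electron states of odd parity with $J=J_z=1$. There the bottom of the spectrum of $H_0$ is the isolated eigenvalue $-5/4$. Its eigenspace is spanned by the hydrogenic $1s^22s2p$ states $T_0=\tP_{sp}(u_0,p_0)$ and $S_0=\sP_{sp}(u_0,p_0)$, with
$$u_0\propto(2-r)e^{-r/2},\qquad p_0\propto re^{-r/2}.$$
Since $V\geq0$ and $E(\tP_1)\leq\pscal{T_0,HT_0}\leq-5/4+C\lambda$, the spectral gap of $H_0$ gives
\begin{equation}\label{gap}
q(\Phi)\geq\gamma\|\Phi\|_1^2\qquad\text{for }\Phi\perp T_0,S_0.
\end{equation}
Every $pd$ configuration is orthogonal to $T_0$ and $S_0$. In particular (C2) holds.

\medskip\noindent\emph{Proof of {\rm(C3)}.}
We have $q(T_0)\geq0$, so \eqref{Ksp} gives $q(S_0)\geq\kappa\lambda$ with $\kappa=\frac23I_1(u_0p_0,u_0p_0)>0$. Writing $F_{sp}=\mu S_0+\Phi$ with $\Phi\perp T_0,S_0$, we get
$$q(F_{sp})\geq\kappa\lambda\mu^2-C\lambda|\mu|\,\|\Phi\|_1+\gamma\|\Phi\|_1^2\geq\gamma'\lambda\|F_{sp}\|_1^2.$$
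Only $\lambda V$ couples $sp$ to $pd$ configurations. Hence
$$q(F_{sp}+F_{pd})-\tfrac23q(F_{pd})\geq\gamma'\lambda\|F_{sp}\|_1^2-C\lambda\|F_{sp}\|_1\|F_{pd}\|_1+\tfrac\gamma3\|F_{pd}\|_1^2,$$
which is nonnegative for small $\lambda$.

\medskip\noindent\emph{Existence of a $\tP_1$ minimizer.}
Let $\Psi_n=\tP_{sp}(u_n,p_n)+\tP_{pd}(p_n,w_n)$ be a minimizing sequence, with $\|p_n\|=1$. Its kinetic energy is bounded, and is the sum of those of the orbitals, the core being counted twice. So we may assume that all the radial functions converge weakly in $H^1$. The weak limit $\Psi$ of $\Psi_n$ is given by the same determinants, built on the limit functions.

These determinants do not change when a multiple of $R_0$ is added to $u$. Thus $\Psi$ is a multiple, possibly zero, of a trial state, and $q(\Psi)\geq0$. Then $q(\Psi_n-\Psi)\to-q(\Psi)\leq0$. The components of $\Psi_n-\Psi$ on $T_0$ and $S_0$ tend to zero, so \eqref{gap} shows that $\Psi_n\to\Psi$ in $H^1$.

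\medskip\noindent\emph{Proof of {\rm(C1)}.}
Suppose that (C1) fails along a sequence $\lambda\to0$, and write a minimizer as
$$\Psi=\tP_{sp}(u,p)+\lambda\,\tP_{pd}(p,w),\qquad\|p\|=1.$$
Minimality in $w$ gives $q(\Psi,\tP_{pd}(p,\eta))=0$ for all $\eta$. The failure of (C1) gives $q(\Psi,\tP_{pd}(\rho,w))=0$ for $\rho\perp p$, hence for all $\rho$. With $G=\tP_{pd}(p,w)$, these two equations read
\begin{align}
q\big(G,\tP_{pd}(p,\eta)\big)+\pscal{\tP_{sp}(u,p),V\,\tP_{pd}(p,\eta)}&=0,\label{eq1}\\
q\big(G,\tP_{pd}(\rho,w)\big)+\pscal{\tP_{sp}(u,p),V\,\tP_{pd}(\rho,w)}&=0.\label{eq2}
\end{align}

Write $\Psi=\mu T_0+\Phi$ with $\Phi\perp T_0,S_0$. From $0=q(\Psi)\geq\gamma\|\Phi\|_1^2-C\lambda\|\Phi\|_1$ we get $\|\Phi\|_1\leq C\lambda$. As $\lambda G$ is the part of $\Phi$ which contains a $d$ electron, $G$ and $w$ are bounded in $H^1$. Along a subsequence, $w\rightharpoonup w_0$ and $q(G)\to m$.

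Summed over spin and angles, the $\ell=1$ block of the one-body density matrix of $\Psi$ is $|p\rangle\langle p|$, and its $\ell=0$ block is $2|R_0\rangle\langle R_0|+|u\rangle\langle u|$. These blocks and their kinetic energies converge to those of $T_0$. After a choice of signs, $p\to p_0$ in $H^1$ and $u\to u_0$ in $L^2$.

Fix $\rho$ and put $\rho'=\rho-(p,\rho)p$. If $h$ is the radial hydrogen Hamiltonian with $\ell=1$, the first term of \eqref{eq2} equals
$$(p,\rho)\,q(G)+\|w\|^2(p,h\rho')+O(\lambda).$$
It tends to $m(p_0,\rho)$, because $p_0$ is an eigenfunction of $h$. The second term is given by \eqref{coupling}. By Hardy's inequality for $\rho$, it is a bounded trilinear form of $u,p,w\in L^2$, so it passes to the limit. As $\rho$ is arbitrary,
$$m\,p_0\pm\sqrt2\,\big(\tfrac13u_0Y_1[p_0w_0]-\tfrac15p_0Y_2[u_0w_0]\big)=0.$$
Divide by $p_0$ and let $r\to\infty$. The ratio $u_0/p_0$ stays bounded and both potentials tend to zero. Hence $m=0$, and $G\to0$ in $H^1$ by \eqref{gap}.

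The limit of \eqref{eq1} is therefore
$$\tfrac13p_0Y_1[u_0p_0]=\tfrac15u_0Y_2[p_0^2].$$
Multiply by $r^2/p_0$ and let $r\to\infty$. The right side is $O(1/r)$. The left side tends to a nonzero multiple of $\int_0^\infty(2-t)t^4e^{-t}dt=-72$. This contradiction proves (C1). The last assertion follows from Theorem \ref{thm:main}.
\end{proof}

\section*{Appendix A. Radial integrals and Hund's rule}

The closed shell acts on the two valence electrons as a constant plus a one-body operator which commutes with spin and rotations. It does not contribute to \eqref{Ksp}--\eqref{coupling}.

Let $F(x,y)$ be a spatial valence function with the $p$ electron in the variable $x$, and set $F^*(x,y)=F(y,x)$. The associated singlet and triplet have spatial parts $(F\pm F^*)/\sqrt2$. The matrix elements of the repulsion are then
$$\pscal{F,|x-y|^{-1}F'}\pm\pscal{F^*,|x-y|^{-1}F'},$$
with the sign $+$ for singlets. They do not depend on the component of the multiplet, so for $L=1$ we may use vector-valued functions. With $\hat x=x/|x|$ and $\xi=\hat x\cdot\hat y$, the angular parts for $sp$ and $pd$, normalized for the uniform probability measure, are
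$$\mathbf a=\hat x,\qquad\mathbf b=(3\xi\hat y-\hat x)/\sqrt2.$$
In terms of the Legendre polynomials $P_k(\xi)$,
$$\mathbf a^*\!\cdot\mathbf a=P_1,\qquad\mathbf b^*\!\cdot\mathbf b=\tfrac15(P_1+9P_3),\qquad\mathbf a\cdot\mathbf b=\sqrt2P_2,\qquad\mathbf a^*\!\cdot\mathbf b=\sqrt2P_1.$$
The angular mean of $P_k(\xi)/|x-y|$ is the kernel of $I_k$ divided by $2k+1$. This gives \eqref{Ksp}--\eqref{coupling}.

Now take $F=p(|x|)\big(u(|y|)\mathbf a+w(|y|)\mathbf b\big)$. The singlet energy minus the triplet energy is
$$2\Big(\tfrac13I_1(up,up)+\tfrac{2\sqrt2}3I_1(up,pw)+\tfrac1{15}I_1(pw,pw)+\tfrac9{35}I_3(pw,pw)\Big).$$
The Hund theorem of \cite{ELS} is applied there to such functions, and asserts that this difference is positive. Choose $p,w\geq0$ with $pw\neq0$, then $u=-\sqrt2\,w$ and $R_0\perp w$. The difference becomes
$$-\tfrac65I_1(pw,pw)+\tfrac{18}{35}I_3(pw,pw),$$
which is negative, since the kernel of $I_3$ is at most that of $I_1$.

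Changing the sign of $w$ in the triplet does not restore the inequality. If $u=-w$ and $p$ have disjoint supports, the difference is then $\frac{4\sqrt2}5I_2(p^2,uw)<0$. These examples concern fixed orbitals. They do not disprove the inequality $E(\tP_1)\leq E(\sP_1)$ between the minima, which holds for large $Z$ by Theorems \ref{thm:main} and \ref{thm:Z}.

\begin{thebibliography}{9}
\bibitem{CS} E.~U. Condon and G.~H. Shortley, \emph{The Theory of Atomic Spectra}, Cambridge University Press, 1963.
\bibitem{ELS} M.~J. Esteban, M. Lewin and A. Savin, \emph{Symmetry breaking of relativistic multiconfiguration methods in the nonrelativistic limit}, arXiv:0910.3932 (2009).
\bibitem{FG} G. Friesecke and B.~D. Goddard, \emph{Explicit large nuclear charge limit of electronic ground states for Li, Be, B, C, N, O, F, Ne and basic aspects of the periodic table}, SIAM J. Math. Anal. 41 (2009); arXiv:0807.0628.
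\bibitem{FF} C. Froese Fischer, \emph{Multiconfiguration Dirac-Hartree-Fock calculations for Be-like intercombination lines revisited}, Phys. Scr. 62 (2000).
\bibitem{ILD} P. Indelicato, E. Lindroth and J.~P. Desclaux, \emph{Nonrelativistic limit of Dirac-Fock codes: the role of Brillouin configurations}, Phys. Rev. Lett. 94 (2005), 013002.
\bibitem{Kim} Y.-K. Kim, F. Parente, J.~P. Marques, P. Indelicato and J.~P. Desclaux, \emph{Failure of multiconfiguration Dirac-Fock wave functions in the nonrelativistic limit}, Phys. Rev. A 58 (1998).
\bibitem{KM} W. Kutzelnigg and J.~D. Morgan III, \emph{Hund's rules}, Z. Phys. D 36 (1996).
\bibitem{Layzer} D. Layzer, \emph{On a screening theory of atomic spectra}, Ann. Phys. 8 (1959).
\end{thebibliography}

\end{document}
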